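# Quality control of motif counts by sampling 4-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcussen, Rubinfeld and Sudan proved that quality control for the count of a motif of maximum degree $\Delta$ in $G(n,p)$ has query and time complexity $p^{-\Theta(\Delta)}$. We give a short, self-contained proof with better exponents. The algorithm averages the signed weights of independent random 4-cycles and compares the average with a threshold. Its analysis takes about a page, and the lower bound takes half a page. A separate short argument reproves and improves their query bound for general random graph models.

## 1. Introduction

Throughout, $H$ is a graph on $[k]$, with $k\ge2$ and maximum degree $\Delta$. We assume $0<p\le 1/2$, $0<\varepsilon<1$ and $0<\tau\le1/3$, and write $(n)_k=n(n-1)\cdots(n-k+1)$.

A *copy* of $H$ in a graph $G$ on $[n]$ is an injection $[k]\to[n]$ that preserves edges and non-edges. Let $C_H(G)$ be the number of copies, and put
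$$
w(H)=p^{e(H)}(1-p)^{\binom k2-e(H)},\qquad \rho_H(G)=\frac{C_H(G)}{(n)_k\,w(H)}.
$$
Thus $\rho_H$ has mean $1$ under $G(n,p)$. Let $m(H)$ be the maximum of $e(H')/v(H')$ over nonempty subgraphs $H'$ of $H$. Note that $m(H)\le\Delta/2\le (k-1)/2$.

A *tester*, called a quality control algorithm in [MRS25], is a randomized algorithm that queries the adjacency matrix of $G$ and has two properties.

- **Completeness.** It accepts $G\sim G(n,p)$ with probability at least $1-\tau$.
- **Soundness.** It rejects every fixed $G$ with $|\rho_H(G)-1|>\varepsilon$ with probability at least $2/3$.

Sampling a vertex, making a query and performing an arithmetic operation each cost unit time. Set
$$
\theta=p^{\Delta}(1-p)^{k-1-\Delta}\ \ge\ 2^{-k}p^\Delta,\qquad \delta=\frac{\varepsilon\theta}{2k^2}.
$$

**Theorem 1.**

**(a)** If $n\ge 16/(\tau\delta^4)$, there is a nonadaptive tester using $O(\tau^{-1}\delta^{-8})$ queries and time, with an absolute implied constant. For fixed $k,\varepsilon,\tau$, this is $O(p^{-8\Delta})$ queries and time whenever $n\ge B_{k,\varepsilon,\tau}\,p^{-4\Delta}$.

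**(b)** The query bound $O_{k,\varepsilon,\tau}(p^{-8\Delta})$ holds whenever $n\ge B_{k,\varepsilon,\tau}\,p^{-m(H)}$.

**(c)** If $n\ge B_k\,p^{-\Delta}$, every tester, adaptive or not, needs at least $p^{-\Delta}/(24\cdot4^k)$ queries.

Here $B$ denotes a sufficiently large constant depending only on its subscripts.

### Previous results and what is new

The problem and the bound $p^{-\Theta(\Delta)}$ are due to Marcussen, Rubinfeld and Sudan. Theorem 1 contains every part of their main theorem, both for cliques ($\Delta=k-1$) and for general induced motifs [MRS25, Theorems 4.1 and 5.1]. The table compares the bounds that the proofs give for fixed $k,\varepsilon,\tau$.

| | [MRS25] | This paper |
|---|---|---|
| Time, cliques | $O(p^{-15k})$ for $n\ge Bp^{-10k}$ | $O(p^{-8(k-1)})$ for $n\ge Bp^{-4(k-1)}$ |
| Time, all motifs | $O(p^{-15(\Delta+3)})$ for $n\ge Bp^{-10(\Delta+3)}$ | $O(p^{-8\Delta})$ for $n\ge Bp^{-4\Delta}$ |
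| Queries only | $\widetilde O(p^{-4\Delta})$ for $n\gg p^{-(k-1)/2}$ | $O(p^{-2\Delta})$ for $n\ge Bp^{-m(H)}$ (Section 5) |
| Lower bound | $\Omega(p^{-\Delta/2})$ for $n\ge Bp^{-2\Delta-2}$ | $\Omega(p^{-\Delta})$ for $n\ge Bp^{-\Delta}$ |

For cliques, part (a) gives time $O(k^{16}\varepsilon^{-8}\tau^{-1}p^{-8(k-1)})$. So the running time is $p^{-O(k)}$ even when $k$ grows, a case that [MRS25] does not cover.

The algorithm of [MRS25] samples an induced subgraph and certifies the motif counts *of the sample*, using a sparse counting lemma quoted from [CFZ14, Theorem 1.12]. Most of the work lies in transferring this conclusion to $G$. The transfer uses a notion of exponentially robust quasirandomness, an inductive scheme for testing it, and Combes's extension of McDiarmid's inequality. Induced motifs then need a further reduction. The sequel [MRS26], on patterns in sequences, follows the same two-stage plan. I know of no other proof of the theorem.

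Our simplification is to **certify $G$ itself**, so that nothing has to be transferred. The density of $H$ is about $p^{e(H)}$, which is too small to estimate by sampling $k$-tuples. But it is forced to be correct once the signed 4-cycle density of $G$ is at most $\delta^4=\Theta(p^{4\Delta})$. That quantity is the mean of a bounded random variable which costs four queries to sample.

The lower bound also becomes simpler. We plant the best possible modification instead of a random one, which removes the variance computation for the planted model.

**Credit for the ingredients.** That 4-cycles control all subgraph counts in dense graphs is due to Chung, Graham and Wilson [CGW89]. Signed 4-cycles are a standard statistic in hypothesis testing; see [BB25]. Lemma 2 is a variant of Alon's counting lemma [KS06, Theorem 4.10]. We prove it by the edge-removal induction of [CFZ14, Proposition 3.3], arranged to handle non-edges and injectivity directly. Hiding a modification at a random set of vertices, as in Section 4, is taken from [MRS25].

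None of these results is assumed. The proof of Theorem 1, in Sections 2–4, uses only the spectral theorem and the inequalities of Cauchy–Schwarz, Markov and Chebyshev. We do not treat the separate result of [MRS25] on triangles with adjacency-list queries.

## 2. The tester: proof of Theorem 1(a)

For $x,y\in[n]$ define
$$
f(x,y)=\begin{cases}\mathbf 1[xy\in E(G)]-p,&x\ne y,\\ 0,&x=y.\end{cases}
$$
The *signed 4-cycle density* of $G$ is
$$
Q(G)=\mathbb E\,f(x,y)f(y,x')f(x',y')f(y',x),
$$
where $x,y,x',y'$ are independent uniform vertices.

> **The tester.** Draw $T=\lceil 32/(\tau\delta^8)\rceil$ independent uniform quadruples $(x,y,x',y')\in[n]^4$. Let $\widehat Q$ be the average of $f(x,y)f(y,x')f(x',y')f(y',x)$ over them. Accept if and only if $\widehat Q\le\delta^4/2$.

It makes at most $4T$ queries and takes time $O(T)$.

The symmetric matrix $M=(f(x,y)/n)_{x,y}$ satisfies $Q(G)=\operatorname{tr}M^4\ge\|M\|^4$, where $\|M\|$ is the operator norm. Hence $Q(G)\ge0$, and for all $a,b:[n]\to\{0,1\}$,
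$$
\big|\mathbb E\,f(x,y)a(x)b(y)\big|=\frac{|a^{\mathsf T}Mb|}{n}\le Q(G)^{1/4}\sqrt{\mathbb Ea\cdot\mathbb Eb}.\tag{1}
$$

**Lemma 2.** If $n\ge2k$ and $Q(G)\le\delta^4$, then $|\rho_H(G)-1|\le\varepsilon$.

*Proof.* Let $x_1,\dots,x_k$ be independent uniform vertices of $G$. Say that a pair $ij\in\binom{[k]}2$ is *matched* if $x_ix_j\in E(G)\Leftrightarrow ij\in E(H)$. For a pair $e$, put $p_e=p$ if $e\in E(H)$, and $p_e=1-p$ otherwise. For a set $F$ of pairs, define
$$
t(F)=\Pr[x_1,\dots,x_k\text{ are distinct and all pairs in }F\text{ are matched}],
\qquad r(F)=\frac{t(F)}{t(\emptyset)\prod_{e\in F}p_e}.
$$
Then $r(\emptyset)=1$, and $r(F)=\rho_H(G)$ when $F$ consists of all pairs. We prove by induction on $|F|$ that
$$
|r(F)-1|\le \frac{2\varepsilon}{k^2}\,|F|.\tag{2}
$$
The right side is at most $\varepsilon$. So (2) implies the lemma, and it also implies $r(F)\le2$.

Pick $e=uv\in F$. Let $F_u$ be the set of pairs in $F$ that avoid $u$, and define $F_v$ likewise, so that $F-e=F_u\cup F_v$. Let $a$ be the indicator that the vertices $(x_i)_{i\ne v}$ are distinct and all pairs in $F_v$ are matched. Define $b$ in the same way with $u$ in place of $v$. Then
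$$
t(F)-p_e\,t(F-e)=\mathbb E\Big[ab\,\mathbf 1[x_u\ne x_v]\big(\mathbf 1[e\text{ is matched}]-p_e\big)\Big]=\pm\,\mathbb E\big[ab\,f(x_u,x_v)\big],
$$
with the plus sign if $e\in E(H)$ and the minus sign otherwise.

Once $z=(x_i)_{i\ne u,v}$ is fixed, $a$ depends only on $x_u$ and $b$ depends only on $x_v$. Apply (1) for each $z$, and then Cauchy–Schwarz in $z$:
$$
|t(F)-p_e\,t(F-e)|\le\delta\,\mathbb E_z\sqrt{\mathbb E[a\mid z]\,\mathbb E[b\mid z]}\le\delta\sqrt{\mathbb Ea\cdot\mathbb Eb}\le2\delta\sqrt{t(F_v)\,t(F_u)}.
$$
The last step uses $t(F_v)=\frac{n-k+1}{n}\,\mathbb Ea\ge\frac12\mathbb Ea$, and the same bound for $b$.

Since $p\le1-p$, the product of the weights $p_{e'}$ over any set of pairs through one vertex is at least $\theta$. Dividing by $t(\emptyset)\prod_{e'\in F}p_{e'}$ therefore gives
$$
|r(F)-r(F-e)|\le\frac{2\delta}{\theta}\sqrt{r(F_v)\,r(F_u)}\le\frac{4\delta}\theta=\frac{2\varepsilon}{k^2},
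$$
where we used the induction hypothesis for $F_u$ and $F_v$. Together with (2) for $F-e$, this proves (2) for $F$. ∎

**Proof of Theorem 1(a).** Each sample lies in $[-1,1]$ and has mean $Q(G)$. By Chebyshev's inequality, for every $G$,
$$
\Pr\big[\,|\widehat Q-Q(G)|\ge\delta^4/4\,\big]\le\frac{16}{T\delta^8}\le\frac\tau2.\tag{3}
$$

*Soundness.* The hypothesis on $n$ implies $n\ge2k$. If $|\rho_H(G)-1|>\varepsilon$, then $Q(G)>\delta^4$ by Lemma 2. By (3), the tester rejects with probability at least $1-\tau/2$.

*Completeness.* Let $G\sim G(n,p)$, and fix a quadruple with $x\ne x'$ and $y\ne y'$. The corresponding product either has a factor $f(v,v)=0$, or consists of four independent factors of mean zero. In both cases its expectation is zero. The remaining quadruples form at most a $2/n$ fraction of all quadruples, so $\mathbb E\,Q(G)\le2/n$. Since $Q(G)\ge0$, Markov's inequality gives
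$$
\Pr[Q(G)>\delta^4/4]\le\frac{8}{n\delta^4}\le\frac\tau2.
$$
By (3), the tester accepts with probability at least $1-\tau$. ∎

## 3. Smaller graphs: proof of Theorem 1(b)

We recall the textbook second moment bound, with its proof.

**Lemma 3.** Let $P$ be a graph on $j\ge1$ vertices, and let $\eta>0$. If $N\ge B_{j,\eta}\,p^{-m(P)}$, then with probability at least $1-\eta$ the number of copies of $P$ in $G(N,p)$ lies in $(1\pm\eta)(N)_j\,w(P)$.

*Proof.* If the images of two injections share at most one vertex, the events that they are copies are independent. For $i\ge2$, there are $O_j(N^{2j-i})$ pairs of injections whose images share $i$ vertices. Any $i$ vertices of $P$ span at most $i\,m(P)$ edges, and $1-p\ge1/2$. So both members of such a pair are copies with probability at most $w(P)^2p^{-i\,m(P)}2^{\binom i2}$. The variance divided by the squared mean is therefore
$$
O_j\Big(\sum_{i=2}^j\big(Np^{m(P)}\big)^{-i}\Big).
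$$
Now apply Chebyshev's inequality. ∎

**Proof of Theorem 1(b).** If $n\ge16/(\tau\delta^4)$, use part (a). Otherwise read the whole graph, using fewer than $n^2=O_{k,\varepsilon,\tau}(p^{-8\Delta})$ queries, and accept if and only if $|\rho_H(G)-1|\le\varepsilon$. Soundness is immediate, and completeness follows from Lemma 3. ∎

## 4. The lower bound: proof of Theorem 1(c)

Put $\gamma=4^kp^\Delta$, and suppose that a tester makes at most $q$ queries. We must show that $q\ge1/(24\gamma)$.

At least one of the empty graph and the complete graph has no copy of $H$ and must be rejected, so $q\ge1$. We may therefore assume $\gamma\le1/8$. Let $\ell=\lceil\gamma n\rceil$. For large $B_k$ we have $\ell\le2\gamma n\le n/4$ and $k\le n/4$.

Draw $G\sim G(n,p)$ and, independently, a uniform set $S\subseteq[n]$ of size $\ell$. Among all graphs obtained from $G$ by changing only pairs that meet $S$, let $G'$ be one with the most copies of $H$.

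*The graph $G'$ usually has too many copies.* Let $v$ be a vertex of degree $\Delta$ in $H$, so that $w(H)\le p^\Delta w(H-v)$. The graph $G-S$ is distributed as $G(n-\ell,p)$. By Lemma 3, with probability at least $5/6$ it contains at least $\frac12(n/2)^{k-1}w(H-v)$ copies of $H-v$.

Suppose that it does. If we redrew every pair meeting $S$ with a fair coin, each of these copies and each vertex of $S$ would together form a copy of $H$ with probability $2^{1-k}$. A maximum is at least an average, so
$$
C_H(G')\ \ge\ \ell\,2^{1-k}\cdot\tfrac12(n/2)^{k-1}w(H-v)\ \ge\ 2n^kp^\Delta w(H-v)\ \ge\ 2(n)_k\,w(H).
$$
Thus $\rho_H(G')\ge2$ with probability at least $5/6$. By soundness, the tester accepts $G'$ with probability at most $\frac16+\frac13=\frac12$.

*The tester rarely notices the change.* Run it on $G$ and on $G'$ with the same coins. The queries made on $G$ involve at most $2q$ vertices, and these are independent of $S$. The two runs are identical unless one of these vertices lies in $S$, which has probability at most $2q\ell/n\le4q\gamma$. The tester accepts $G$ with probability at least $2/3$, so $4q\gamma\ge\frac23-\frac12=\frac16$. ∎

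This completes the proof of Theorem 1.

## 5. A supplement: fewer queries and other distributions

This section is not needed for Theorem 1. It gives a short proof of the other general result of [MRS25], their Theorem 6.2, which bounds queries for distributions other than $G(n,p)$.

Let $\mathcal D$ be a distribution on graphs on $[n]$, where $n\ge2k$. For $U\subseteq[k]$, let $C_U(G)$ be the number of copies of $H[U]$, with $C_\emptyset=1$. Assume that every $\mu_U=\mathbb E_{\mathcal D}\,C_U$ is positive, and put
$$
\rho_U(G)=\frac{C_U(G)}{\mu_U},\qquad d_U=\frac{\mu_U}{(n)_{|U|}},\qquad R=\max_{v\in U\subseteq[k]}\frac{d_{U-v}}{d_U}\ \ge1.
$$
A tester for $\mathcal D$ is defined as before, with $\mathcal D$ and $\rho_{[k]}$ in place of $G(n,p)$ and $\rho_H$.

**Theorem 4.** Suppose that, with probability at least $1-\tau/2$, a graph $G\sim\mathcal D$ satisfies $|\rho_U(G)-1|\le\varepsilon/2$ for all $U\subseteq[k]$. Then there is a nonadaptive tester for $\mathcal D$ making $O_{k,\varepsilon,\tau}(R^2)$ queries.

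In this notation, the bound of [MRS25] is $\widetilde O(R^4)$. Their hypotheses imply ours, so the improvement carries over to their applications to stochastic block models and random regular graphs.

For $G(n,p)$ we have $R=1/\theta$, and Lemma 3 verifies the hypothesis when $n\ge B_{k,\varepsilon,\tau}\,p^{-m(H)}$. This gives $O(p^{-2\Delta})$ queries. For large $n$, the optimal query exponent therefore lies between $\Delta$ and $2\Delta$; the previous range was $\Delta/2$ to $4\Delta$.

We use the Efron–Stein inequality in the following form [BLM13, Theorem 3.1]. Let $x_1,\dots,x_s$ be independent, and let $g,g_1,\dots,g_s$ be bounded functions of them, where $g_i$ does not depend on $x_i$. Then
$$
\operatorname{Var}g\le\sum_{i=1}^s\mathbb E(g-g_i)^2.
$$
We apply it to the square root of a count, a device familiar from [BLM03].

Fix any graph $G$, and let $x_1,\dots,x_s$ be independent uniform vertices. Let $Z_U$ be the number of injections $\psi:U\to[s]$ for which $u\mapsto x_{\psi(u)}$ is a copy of $H[U]$ in $G$.

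**Lemma 5.** For every nonempty $U\subseteq[k]$,
$$
\mathbb E\big(\sqrt{Z_U}-\sqrt{\mathbb EZ_U}\big)^2\le2k\sum_{v\in U}\mathbb EZ_{U-v}.
$$

*Proof.* Write $Z=Z_U$ and $Y=\sum_{v\in U}Z_{U-v}$. Let $D_i$ be the number of injections counted by $Z$ whose image contains $i$. Then $Z-D_i$ does not depend on $x_i$, and $\sum_iD_i\le kZ$. An injection counted by $D_i$ is determined by $v=\psi^{-1}(i)$ and its restriction to $U-v$, so $D_i\le Y$. Hence, when $Z>0$,
$$
\sum_i\big(\sqrt Z-\sqrt{Z-D_i}\big)^2\le\sum_i\frac{D_i^2}{Z}\le kY.
$$
When $Z=0$ the left side is zero. Efron–Stein now gives $\operatorname{Var}\sqrt Z\le k\,\mathbb EY$. Finally, since $\mathbb E\sqrt Z\le\sqrt{\mathbb EZ}$,
$$
\mathbb E\big(\sqrt Z-\sqrt{\mathbb EZ}\big)^2=2\,\mathbb EZ-2\sqrt{\mathbb EZ}\;\mathbb E\sqrt Z\le2\operatorname{Var}\sqrt Z.\qquad∎
$$

**Proof of Theorem 4.** Sample $s=\lceil2^{k+12}k^2R/(\varepsilon^2\tau)\rceil$ vertices and query all pairs among them. Put
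$$
\nu_U=(s)_{|U|}\,n^{-|U|}\mu_U,\qquad \widehat\rho_U=Z_U/\nu_U,
$$
so that $\mathbb E\widehat\rho_U=\rho_U(G)$. Accept if and only if the check $|\widehat\rho_U-1|\le3\varepsilon/4$ passes for every nonempty $U$.

Call the check at $U$ *wrong* if it passes although $|\rho_U-1|>\varepsilon$, or fails although $|\rho_U-1|\le\varepsilon/2$. In either case a subinterval of $[0,2]$ of length $\varepsilon/4$ lies between $\widehat\rho_U$ and $\rho_U$. A wrong check therefore implies $(\sqrt{\widehat\rho_U}-\sqrt{\rho_U})^2\ge\varepsilon^2/128$.

For $|U|=j$ and $v\in U$, we have
$$
\frac{\nu_{U-v}}{\nu_U}=\frac{n}{(n-j+1)(s-j+1)}\cdot\frac{d_{U-v}}{d_U}\le\frac{4R}s.
$$
Suppose that $\rho_{U-v}\le2$ for all $v\in U$. Dividing the inequality of Lemma 5 by $\nu_U$ gives $\mathbb E(\sqrt{\widehat\rho_U}-\sqrt{\rho_U})^2\le16k^2R/s$. By Markov's inequality,
$$
\Pr[\text{the check at }U\text{ is wrong}]\le\frac{128}{\varepsilon^2}\cdot\frac{16k^2R}{s}\le\frac{\tau}{2^{k+1}}.\tag{4}
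$$

*Completeness.* With probability at least $1-\tau/2$, we have $|\rho_U-1|\le\varepsilon/2$ for all $U$. For such $G$, (4) applies to every nonempty $U$. A union bound shows that $G$ is rejected with probability at most $\tau/2$.

*Soundness.* If $|\rho_{[k]}-1|>\varepsilon$, take a minimal $U$ with $|\rho_U-1|>\varepsilon$. It is nonempty because $\rho_\emptyset=1$, and (4) applies to it by minimality. So the check at $U$ fails, and $G$ is rejected, with probability at least $1-\tau/2^{k+1}\ge2/3$. ∎

## References

- **[BB25]** K. Bangachev and G. Bresler, *Graph quasirandomness for hypothesis testing of stochastic block models*, arXiv:2504.17202, 2025.
- **[BLM03]** S. Boucheron, G. Lugosi and P. Massart, *Concentration inequalities using the entropy method*, Ann. Probab. 31 (2003), 1583–1614.
- **[BLM13]** S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.
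- **[CFZ14]** D. Conlon, J. Fox and Y. Zhao, *Extremal results in sparse pseudorandom graphs*, Adv. Math. 256 (2014), 206–290; arXiv:1204.6645.
- **[CGW89]** F. R. K. Chung, R. L. Graham and R. M. Wilson, *Quasi-random graphs*, Combinatorica 9 (1989), 345–362.
- **[KS06]** M. Krivelevich and B. Sudakov, *Pseudo-random graphs*, in More Sets, Graphs and Numbers, Springer, 2006, 199–262; arXiv:math/0503745.
- **[MRS25]** C. Marcussen, R. Rubinfeld and M. Sudan, *Quality control in sublinear time: a case study via random graphs*, arXiv:2508.16531, 2025.
- **[MRS26]** C. Marcussen, R. Rubinfeld and M. Sudan, *Quality control algorithms for pattern counting*, arXiv:2608.03439, 2026.
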